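# Simple modules of double affine Hecke algebras at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the simple modules of the double affine Hecke algebra of any reduced root system when the rotation parameter is a root of unity, for all but an explicit finite set of values of the Hecke parameter. Every central reduction is a matrix algebra over a central reduction of a restricted rational Cherednik algebra. In an appendix we prove Vasserot's conjecture on the Fourier transform.

**Contents**

1. Introduction
2. Reminder on Hecke and Cherednik algebras
3. The category of chambers
4. The graded case
5. Deformation of central characters
6. Examples

A. Appendix: the Fourier transform

## 1. Introduction

**1.0.** The double affine Hecke algebra depends on a rotation parameter $\tau$ and a Hecke parameter $\zeta$. Vasserot classified its simple integrable modules when neither is a root of unity, and left the case of roots of unity open [V, 1.1]. We take $\tau$ of finite order $\ell\ge1$. The stabilizer of a weight in the affine Weyl group is then infinite, so the fixed point method of [V] does not apply.

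The answer involves the rational Cherednik algebra at $t=0$. Let $\Phi$ be the root system, $r$ its rank and $\underline W$ its Weyl group. Let $\Gamma\subset\underline W$ be a subgroup, and $\Psi\subset\Phi$ a $\Gamma$-stable root subsystem whose reflections lie in $\Gamma$. These data define a rational Cherednik algebra $\mathbf A(\Gamma,\Psi)$, see 2.4. Its restricted quotient has simple modules $L(\chi)$, with $\chi\in\operatorname{Irr}\Gamma$. Their central characters divide $\operatorname{Irr}\Gamma$ into *Calogero–Moser families*. Let $\mathbf A(\Gamma,\Psi)_{\mathcal F}$ be the reduction at the central character of a family $\mathcal F$.

Let $\mathbf H$ be the double affine Hecke algebra with rotation parameter $\tau$ and an indeterminate Hecke parameter $q$, see 2.1.

**Theorem.** *Assume that $\zeta^{\ell d}\ne1$ for every degree $d$ of $\underline W$. For each central character $\omega$ of $\mathbf H$ with $\omega(q)=\zeta$ there is a triple $(\Gamma,\Psi,\mathcal F)$ such that*
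$$\mathbf H_\omega\simeq \operatorname{Mat}_{\ell^r[\underline W:\Gamma]}\bigl(\mathbf A(\Gamma,\Psi)_{\mathcal F}\bigr).$$
*Hence the simple modules with central character $\omega$ are labelled by the elements $\chi\in\mathcal F$, and their dimensions are $\ell^r[\underline W:\Gamma]\dim L(\chi)$.*

In particular all these dimensions are divisible by $\ell^r$. Up to Morita equivalence, the algebras $\mathbf H_\omega$ belong to a finite list which depends only on $\Phi$. The parameter $\zeta$ may itself be a root of unity.

**1.1.** The proof has three steps.

*Step 1.* Near a weight $s$, the algebra $\mathbf H$ is governed by a periodic hyperplane arrangement. Suppose that the roots which occur are in degrees $0$ and $1$ for a linear grading. This always holds if $\zeta$ is not a root of unity. Then the same arrangement governs a trigonometric Cherednik algebra, and a second localization gives the theorem. If $\zeta$ is a root of unity there may be no such grading.

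*Step 2.* We translate the hyperplanes attached to $\zeta$ relative to the others. This embeds the center in a $\mathbb Z$-graded commutative ring. Unless $\omega$ is a fixed point for this grading, a Hamiltonian flow changes $\zeta$ without changing $\mathbf H_\omega$. So we are back in Step 1.

*Step 3.* At a fixed point we find a module which survives only a bounded translation. At the place where it disappears, it yields a module with proper support over a noncommutative trigonometric Cherednik algebra. Such a module cannot exist under the hypothesis of the theorem.

**1.2.** Section 2 collects the facts we use on the three kinds of Cherednik algebras. Section 3 studies the category attached to the arrangement. Step 1 is carried out in Section 4, and Steps 2 and 3 in Section 5. Section 6 contains two examples. The appendix is independent of the rest, and proves [V, Conjecture 7.4].

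**1.3.** Roots of unity have been studied in rank one [C], [O2], and for $GL_n$ by Oblomkov [O1] and Varagnolo–Vasserot [VV2]. The last two papers use Hamiltonian reduction. In arbitrary type, Cherednik has studied the modules on which the polynomial subalgebra acts semisimply [C].

Several of our tools are borrowed. The localizations in Step 1 are those of Lusztig [L] and Bezrukavnikov–Etingof [BE]; for generic $\tau$ such reductions appear in [VV1]. The category in Section 3 is a form of Webster's extension [W] of the Coulomb branch algebra of [BFN]; see also [Li]. We prove the properties of it that we need. The use of Hamiltonian flows to compare central reductions is due to Brown and Gordon [BG]. Sharper forms of Corollary 2.5 for rational Cherednik algebras are due to Bellamy [B] and Losev [Lo]. The main new point is the analysis of fixed points in 5.2.

The theorem does not settle the case of roots of unity completely. For each $\tau$ it leaves out finitely many $\zeta$, and the conclusion can fail for those, see 6.2. Also, it reduces the dimensions to those of the modules $L(\chi)$, which we do not compute.

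**1.4. General conventions.** Algebras are over $\mathbb C$. The center of $B$ is $Z(B)$. A *central character* is a homomorphism $\omega:Z(B)\to\mathbb C$. The corresponding *central reduction* is $B_\omega=B\otimes_{Z(B)}\mathbb C$. If $B$ is finitely generated, every simple $B$-module has a central character.

Let $B$ be finitely generated, and let $R_0\subset Z(B)$ be a finitely generated subalgebra. The *completion* of $B$ at a maximal ideal of $R_0$ is $\hat B=B\otimes_{R_0}\hat R_0$. By flatness its center is $Z(B)\otimes_{R_0}\hat R_0$. So $B$ and $\hat B$ have the same central reductions over this maximal ideal.

A root subsystem is a set of roots $\Psi$ which is stable under its own reflections. Its Weyl group is $W(\Psi)$.

## 2. Reminder on Hecke and Cherednik algebras

**2.1.** Let $\Phi$ be reduced and irreducible, with weight lattice $P$ and coroot lattice $Q$. Set
$$V=Q\otimes\mathbb R,\qquad \mathfrak t=Q\otimes\mathbb C,\qquad T=Q\otimes\mathbb C^\times,\qquad W=\underline W\ltimes Q.$$
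An affine root is a function $a=\alpha+n$ on $V$, with $\alpha\in\Phi$ and $n\in\mathbb Z$. We write $\bar a=\alpha$, and $s_a$ for the reflection. Let $A_1$ be the fundamental alcove, and $a_0,\dots,a_r$ the simple affine roots.

Let $x_\lambda$ be the character of $T$ given by $\lambda\in P$, and put $x_{\lambda+n}=\tau^nx_\lambda$. The action of $W$ on affine functions gives actions on $T$ and on $R=\mathbb C[T][q^{\pm1}]$. The subgroup $\ell Q$ acts trivially on both.

The algebra $\mathbf H$ is generated over $\mathbb C[q^{\pm1}]$ by $R$ and $t_0,\dots,t_r$. The relations are the braid relations and
$$(t_i-q)(t_i+1)=0,\qquad t_if-s_{a_i}(f)t_i=(q-1)\frac{f-s_{a_i}(f)}{1-x_{a_i}^{-1}}\quad(f\in R).$$
Thus we keep only the weights of level zero in [V, 3.1], as in Cherednik's definition. By the PBW theorem [C], $\mathbf H$ embeds in $\operatorname{Frac}(R)\rtimes W$ via
$$t_i\mapsto q+c_{a_i}(s_{a_i}-1),\qquad c_a=\frac{x_a-q}{x_a-1}.\tag{2.1.1}$$
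In particular $R^W$ is central. Put $\mathbf H_\zeta=\mathbf H/(q-\zeta)$.

**2.2.** Fix $s\in T$ and $\zeta\in\mathbb C^\times$, and set $\xi=\zeta^\ell$. Until the end of Section 5 we assume $\xi^2\neq1$. This is part of the hypothesis of the theorem, because $2$ is a degree of $\underline W$. Define sets of affine roots and of roots by
$$\Sigma_0=\{a;\ x_a(s)=1\},\quad \Sigma_1=\{b;\ x_b(s)=\zeta\},\quad \Phi_j=\{\alpha;\ x_\alpha(s)^\ell=\xi^j\}\quad(j=0,1).$$
The map $a\mapsto\bar a$ takes $\Sigma_j$ onto $\Phi_j$, and its fibers are cosets of $\ell\mathbb Z$. The sets $\Phi_0,\Phi_1,-\Phi_1$ are disjoint. Let $W_s$ be the stabilizer of $s$.

**Lemma.** *(i) We have $s_a\in W_s$ if and only if $a\in\Sigma_0$.*

*(ii) There is $o\in V$ such that $\Sigma_0=\{\alpha-\alpha(o)+\ell n;\ \alpha\in\Phi_0,\ n\in\mathbb Z\}$. We have $W_s=W_0\ltimes\ell Q$, where $W_0\simeq W(\Phi_0)$ fixes $o$.*

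*Proof:* Claim (i) holds because each coroot pairs to $1$ with some weight.

For (ii), lift each simple root of $\Phi_0$ to $\Sigma_0$. Let $o$ be a common zero of the lifts, and $W_0$ the group generated by their reflections. This gives the description of $\Sigma_0$. The $Q$-orbit of $s$ is the set of all $\ell$-th roots of $s^\ell$, and $W_s\cap Q=\ell Q$. Hence the image of $W_s$ in $\underline W$ is the stabilizer of $s^\ell$. This stabilizer is $W(\Phi_0)$ by Steinberg's connectedness theorem [St]. ∎

**2.3.** Let $\Psi$ be a root subsystem and $Y\subset Q$ a lattice containing its coroots. Fix $\kappa\in\{0,1\}$ and $c\in\mathbb C$. Let $W(\Psi)\ltimes Y$ act on the polynomials on $Y\otimes\mathbb C$, so that $\mu\in Y$ takes a linear form $p$ to $p-\kappa\langle p,\mu\rangle$. For $a=\alpha+n$ with $\alpha\in\Psi$, put
$$c'_a=\frac{\alpha+\kappa n-c}{\alpha+\kappa n}.$$
Consider the skew group algebra of $W(\Psi)\ltimes Y$ over the rational functions. The trigonometric Cherednik algebra $\mathbf B_{\kappa,c}(\Psi,Y)$ is the subalgebra generated by the polynomials, the stabilizer of the fundamental alcove of $\Psi$, and the elements $1+c'_a(s_a-1)$ with $a$ a simple affine root of $\Psi$.

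The last two kinds of generators generate a copy of the group $W(\Psi)\ltimes Y$. We write $y^\mu$ for its translations. As a vector space, the algebra is $\mathbb C[U]\otimes\mathbb CW(\Psi)\otimes\mathbb C[Y\otimes\mathbb C]$, where $U=\operatorname{Hom}(Y,\mathbb C^\times)$.

There is a second faithful realization, by Dunkl–Cherednik operators on $U$, see [C]:
$$p\mapsto \partial_p+c\sum_{\alpha\in\Psi^+}\frac{\langle p,\alpha^\vee\rangle}{1-y^{-\alpha^\vee}}\,s_\alpha.\tag{2.3.1}$$
Here $\partial_p$ is the invariant vector field if $\kappa=1$. If $\kappa=0$ it is the symbol of this vector field, a function on $T^*U$. In that case the $W(\Psi)$-invariant functions on $Y\otimes\mathbb C$ and on $U$ are central.

**2.4.** Let $(\Gamma,\Psi)$ be as in 1.0. The algebra $\mathbf A(\Gamma,\Psi)$ is generated by $\Gamma$, commuting elements $v\in\mathfrak t$ and commuting elements $p\in\mathfrak t^*$. The group acts on $v$ and $p$ by conjugation in the natural way, and
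$$[v,p]=\sum_{\alpha\in\Psi^+}\langle p,\alpha^\vee\rangle\langle\alpha,v\rangle s_\alpha .$$
It has a faithful realization on $U=\mathfrak t^*$, in which $v$ is a linear function and
$$p\mapsto \partial_p+\sum_{\alpha\in\Psi^+}\frac{\langle p,\alpha^\vee\rangle}{\alpha^\vee}\,s_\alpha,\tag{2.4.1}$$
with $\partial_p$ a symbol. The subalgebra $\mathbb C[\mathfrak t^*]^\Gamma\otimes\mathbb C[\mathfrak t]^\Gamma$ is central, see [EG]. The *restricted* algebra is the quotient by its augmentation ideal. It has a triangular decomposition, so its simple modules $L(\chi)$ are labelled by $\operatorname{Irr}\Gamma$, see [HN], [G].

An algebra is *of CM type $n$* if it is isomorphic to $\operatorname{Mat}_{n/|\Gamma|}(\mathbf A(\Gamma,\Psi)_{\mathcal F})$ for some triple $(\Gamma,\Psi,\mathcal F)$ with $|\Gamma|$ dividing $n$.

Let $B$ be either $\mathbf A(\Gamma,\Psi)$, or $\mathbf B_{0,1}(\Psi,Q)$ with $\Gamma=W(\Psi)$. For $u\in U$, let $\Gamma_u$ be its stabilizer. Let $\Psi_u$ consist of the roots $\pm\alpha$ such that the denominator attached to $\alpha$ in (2.4.1), resp. (2.3.1), vanishes at $u$.

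**Lemma.** *The completion of $B$ at the image of $u$ in $U/\Gamma$ is a matrix algebra of size $[\Gamma:\Gamma_u]$ over the completion of $\mathbf A(\Gamma_u,\Psi_u)$ at $0\in\mathfrak t^*/\Gamma_u$.*

*Proof:* The completion of $\mathbb C[U]$ is $\hat{\mathcal O}=\prod_{u'\in\Gamma u}\hat{\mathcal O}_{u'}$, with idempotents $1_{u'}$. Identify each factor with $\mathbb C[[\mathfrak t^*]]$ by translation, resp. by translation and the exponential.

The algebra $\hat B$ is generated by $\hat{\mathcal O}\rtimes\Gamma$ and the elements $1_{u'}p$. Modulo $\hat{\mathcal O}\rtimes\Gamma$, the element $1_{u'}p$ is $1_{u'}$ times the operator (2.4.1) for $\Psi_{u'}$. These operators commute with the idempotents and are permuted by $\Gamma$. Hence $1_u\hat B1_u$ is generated by $\hat{\mathcal O}_u$, $\Gamma_u$ and the operators (2.4.1) for $\Psi_u$. Since $\Gamma$ permutes the idempotents transitively, the lemma follows. ∎

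**2.5. Corollary.** *Every central reduction of $B$ is of CM type $|\Gamma|$.*

*Proof:* By Lemma 2.4 it is enough to treat $\mathbf A(\Gamma,\Psi)$. We use induction on $|\Gamma|$. A central character lies over a point $(u,u')\in\mathfrak t^*/\Gamma\times\mathfrak t/\Gamma$. If $u$ is not fixed by $\Gamma$, apply Lemma 2.4 and the induction hypothesis.

An invariant scalar product gives an isomorphism $v\mapsto v^*$ from $\mathfrak t$ to $\mathfrak t^*$, and an automorphism $v\mapsto v^*$, $v^*\mapsto-v$ of the algebra. So the same argument applies if $u'$ is not fixed. If both points are fixed, translation by $(u,u')$ is an automorphism of the algebra, and it moves the character over $(0,0)$. ∎

**2.6. Lemma.** *Let $m>1$. Assume that $\mathbf B_{1,-1/m}(\Psi,Y)$ has a nonzero module which is finitely generated and torsion over $\mathbb C[U]$. Then $m$ divides a degree of $\underline W$.*

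*Proof:* Complete the module at a point $u$ of its support. As in 2.4, we get a module over the rational Cherednik algebra of $W(\Psi_u)$ with parameters $t=1$ and $c=-1/m$. It is nonzero, finitely generated and torsion over $\hat{\mathcal O}_u$. By [BE, Theorem 2.3], a module which is finitely generated over $\hat{\mathcal O}_u$ is the completion of an object of category $\mathcal O$.

Suppose that $m$ divides no degree of $W(\Psi_u)$. Then the Hecke algebra of this group at a primitive $m$-th root of unity is semisimple [GU]. Hence every object of $\mathcal O$ is a sum of standard modules [BEG], [GGOR]. Standard modules are free over the polynomial ring, a contradiction.

Finally, $m$ divides a degree of a reflection group if and only if some element has an eigenvalue of order $m$ [S, Theorem 3.4]. This property passes from $W(\Psi_u)$ to $\underline W$. ∎

## 3. The category of chambers

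We keep $s$ and $\zeta$ as in 2.2.

**3.1.** Put $\tilde V=V\times\mathbb R$, and let $\phi$ be the last coordinate. For $b\in\Sigma_1$ set $\tilde b=b-\phi$. A *$0$-wall* is the zero set in $\tilde V$ of some $a\in\Sigma_0$. A *$1$-wall* is the zero set of some $\tilde b$. A *chamber* is a connected component of the complement of the walls.

Let $\sigma$ be the translation by $(0,\ell)$. The group
$$\tilde W=W_s\times\sigma^{\mathbb Z}=W_0\ltimes\Lambda,\qquad\Lambda=\ell Q\times\ell\mathbb Z,$$
permutes the functions $a$ and the functions $\tilde b$. It has finitely many orbits on chambers.

Let $S_\hbar$ be the symmetric algebra of the space of complex affine functions on $\tilde V$, where the constant function $1$ is denoted by $\hbar$. Thus $S_\hbar=\mathbb C[\mathfrak t][\phi,\hbar]$, and $\sigma(\phi)=\phi-\ell\hbar$.

We define a linear category $\mathcal C_\hbar$ whose objects are the chambers. Morphisms are elements of $\operatorname{Frac}(S_\hbar)\rtimes\tilde W$, and composition is multiplication. The morphisms are generated by the following ones.

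(a) The elements of $S_\hbar$, from $C$ to $C$, and each $g\in\tilde W$, from $C$ to $gC$.

(b) The element $\tilde b:C\to C'$ and the element $1:C'\to C$, whenever $C,C'$ are separated only by the wall of $\tilde b$, and $\tilde b<0$ on $C$.

(c) The element $\partial_a=a^{-1}(s_a-1):C\to s_aC$, whenever the wall of $a\in\Sigma_0$ supports a facet of $C$.

We call (b) and (c) the *crossing operators*. Since $s_a\partial_a=\partial_a$, we could equally view $\partial_a$ as an endomorphism of $C$. The category is $\mathbb Z$-graded by the exponent of $\sigma$.

**3.2.** Let $\Pi(C,C')$ be the product of the $\tilde b$ which are negative on $C$ and positive on $C'$. Let $\Delta(C,C')$ be the analogous product over $\Sigma_0$.

Fix $C$ and $C'$. For $g\in\tilde W$, let $n(g)$ be the number of $0$-walls between $gC$ and $C'$. Choose a minimal gallery from $gC$ to $C'$. Let $\psi_g:C\to C'$ be $g$ followed by the crossing operators along this gallery. Then
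$$\psi_g=\pm\frac{\Pi(gC,C')}{\Delta(gC,C')}\,g+\sum_{n(g')<n(g)}f_{g'}\,g'.\tag{3.2.1}$$
Indeed, taking the term $s_a$ in a factor $\partial_a$ folds the gallery, which removes a crossing of a $0$-wall.

**Lemma.** *The $\psi_g$ form a basis of the left $S_\hbar$-module $\mathcal C_\hbar(C,C')$.*

*Proof:* They are independent by (3.2.1). Let $\mathcal N$ be the category defined in the same way with no $1$-walls. Its objects are the alcoves of $\Sigma_0$, and its endomorphism rings are extended affine nil-Hecke algebras. The lemma holds for $\mathcal N$, because Demazure operators have square zero and satisfy the braid relations. Sending a chamber to the alcove containing it, we get $\mathcal C_\hbar(C,C')\subset\mathcal N(C,C')$.

Put $E(C,C')=\Pi(C',C)/\Pi(C,C')$. This function is $\tilde W$-equivariant, and $E(C,C')E(C',C'')=E(C,C'')$. For a morphism $f=\sum f_gg$ from $C$ to $C'$, set
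$$f^\dagger=\sum E(gC,C')f_g\,g.$$
The map $f\mapsto f^\dagger$ respects composition. It fixes the generators (a) and (c), and it exchanges $\tilde b$ and $1$ in (b). Thus $f^\dagger$ also belongs to $\mathcal N(C,C')$.

Take $g$ in the support of $f$ with $n(g)$ maximal. Apply the lemma for $\mathcal N$ to $f$ and to $f^\dagger$. We find that $F=\Delta(gC,C')f_g$ and $E(gC,C')F$ are both polynomials. Distinct elements $\tilde b$ are not proportional, so the numerator and the denominator of $E(gC,C')$ are coprime. Hence $\Pi(gC,C')$ divides $F$. We can therefore remove the term $g$ by subtracting a multiple of $\psi_g$, and conclude by induction. ∎

Put $\mathcal C=\mathcal C_\hbar/(\hbar)$, $S=\mathbb C[\mathfrak t][\phi]$ and $K=\operatorname{Frac}S$. The leading terms in (3.2.1) remain nonzero at $\hbar=0$. So $\mathcal C(C,C')$ is a free $S$-submodule of $K\rtimes\tilde W$. Likewise $\mathcal C(C,C')/(\phi)$ embeds in $\mathbb C(\mathfrak t)\rtimes\tilde W$. We write $\mathcal C(C,C')_0$ for the part of degree zero.

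**3.3.** The lattice $\Lambda$ acts trivially on $K$. So $K\rtimes\tilde W=K[\Lambda]\rtimes W_0$ is a matrix algebra of size $|W_0|$ over its center $K[\Lambda]^{W_0}$. Its trace is
$$\operatorname{tr}\Bigl(\sum_{w\in W_0}f_ww\Bigr)=\sum_{w\in W_0}w(f_1),\qquad f_w\in K[\Lambda].$$

**Proposition.** *The graded ring $Z=K[\Lambda]^{W_0}\cap\mathcal C(C,C)$ does not depend on $C$, and it contains $\operatorname{tr}\mathcal C(C,C)$. It is finitely generated, and every $\mathcal C(C,C')$ is a finite $Z$-module.*

*Proof:* Put $\pi_0=\prod_{\alpha\in\Phi_0}\alpha$ and $\pi_1=\prod_{\beta\in\Phi_1}(\beta-\phi)$. These are coprime $W_0$-invariant elements of $S$. A free $S$-module is the intersection of its localizations at $\pi_0$ and at $\pi_1$. So it is enough to prove the first two claims after inverting each of them.

Invert $\pi_0$. Then $\mathcal C(C,C')$ becomes
$$\bigoplus_gS[\pi_0^{-1}]\,\Pi(gC,C')\,g.$$
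Indeed, these modules contain the generators and are closed under composition. The reverse inclusion holds because $1=s_a-a\partial_a$ is a morphism $C\to s_aC$ in case (c). For $\mu\in\Lambda$ we have, at $\hbar=0$,
$$\Pi(\mu C,C)=\prod_{\beta\in\Phi_1}(\beta-\phi)^{\max(0,\,-(\beta-\phi)(\mu)/\ell)}.$$
This expression is independent of $C$ and $W_0$-equivariant in $\mu$. Both claims follow.

Now invert $\pi_1$. Then $\mathcal C$ becomes the corresponding localization of $\mathcal N/(\hbar)$. All objects are isomorphic, which gives the first claim. For the second, take an alcove of $\Sigma_0$ whose closure contains $o$. Its endomorphism ring contains the finite nil-Hecke algebra $\operatorname{End}_{S^{W_0}}(S)$, hence a system of matrix units $e_{ij}$ of size $|W_0|$. So it is stable under the map $\operatorname{tr}f=\sum_{i,j} e_{ij}fe_{ji}$.

Finally, let $C_1,\dots,C_k$ be any family of chambers meeting every $\tilde W$-orbit. The algebra $\bigoplus_{i,j}\mathcal C(C_i,C_j)$ is finitely generated, because each chamber has finitely many facets and a finitely generated stabilizer. It is a prime PI algebra with center $Z$, and it contains the traces of its elements. In characteristic zero such an algebra is finite over its center, and its center is finitely generated [MR, 13.9.11]. ∎

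**3.4.** Let $\hat{\mathbf H}$ be the completion of $\mathbf H$ at the image of $(s,\zeta)$ in $\operatorname{Spec}R^W$. Let $\hat S$ be the completion of $S$ at the origin. We identify $\hat S$ with the completion of $R$ at $(s,\zeta)$ by
$$x_\lambda=x_\lambda(s)e^\lambda,\qquad q=\zeta e^\phi.$$
This identification is $W_s$-equivariant, and the completion of $R^W$ becomes $\hat S^{W_0}$. Put $\hat{\mathcal C}=\mathcal C\otimes_{S^{W_0}}\hat S^{W_0}$. Up to units of $\hat S$ we have
$$c_a\sim\bar a^{-1}\ \ (a\in\Sigma_0),\qquad c_a\sim\bar a-\phi\ \ (a\in\Sigma_1),\qquad c_a\sim1\ \ \text{otherwise}.\tag{3.4.1}$$

For $w\in W$ let $C_w$ be the chamber containing $w^{-1}A_1\times\{0\}$. Set
$$\mathbf C=\bigoplus_{w,w'}\mathcal C(C_w,C_{w'})_0,$$
where $w,w'$ run over a set of representatives of $W/W_s$. The center of $\mathbf C$ is the degree zero part $Z_0$ of $Z$. By 3.3, $\mathbf C$ is finite over the Noetherian ring $Z_0$.

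**Proposition.** *There is an isomorphism $\hat{\mathbf H}\simeq\mathbf C\otimes_{S^{W_0}}\hat S^{W_0}$.*

*Proof:* The completion of $R$ has an idempotent $1_{ws}$ for each point of the orbit $Ws$. For $f\in\hat{\mathbf H}$ and $w,w'\in W$, the *component* of $f$ from $w$ to $w'$ is
$$w'^{-1}1_{w's}\,f\,1_{ws}\,w\in\operatorname{Frac}(\hat S)\rtimes W_s.$$
The components are the morphisms of a category whose objects are the alcoves $A=w^{-1}A_1$. By (2.1.1) and Lemma 2.2(i), this category is generated by:

- the ring $\hat S$, and the elements $g:A\to gA$ with $g\in W_s$;
- the endomorphism $c_a(s_a-1)$ of $A$, for each wall $a$ of $A$ with $a\in\Sigma_0$;
- the morphism $c_a:A\to s_aA$, for each other wall $a$ of $A$, where $a$ is taken negative on $A$.

By (3.4.1), the last two kinds of generators are the crossing operators of 3.1 up to units, or are units when $A$ and $s_aA$ lie in the same chamber. So every component from $w$ to $w'$ lies in $\hat{\mathcal C}(C_w,C_{w'})_0$.

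Conversely, a minimal gallery of alcoves traces a minimal gallery of chambers. Thus for each $g\in W_s$ some choice of $\psi_g$ is a component. By Lemma 3.2 the components fill $\hat{\mathcal C}(C_w,C_{w'})_0$. ∎

Hence the central characters $\omega$ of $\mathbf H$ over $(s,\zeta)$ are the characters of $Z_0$ which vanish on the augmentation ideal of $S^{W_0}$. For such a character, $\mathbf H_\omega=\mathbf C_\omega$.

## 4. The graded case

**4.1.** We say that $(s,\zeta)$ is *graded* if there is $h\in V$ with $\alpha(h)=0$ for $\alpha\in\Phi_0$ and $\beta(h)=1$ for $\beta\in\Phi_1$.

If $\zeta$ is not a root of unity, every pair $(s,\zeta)$ is graded. Indeed, the weights $\lambda$ with $x_\lambda(s)^\ell=\xi^j$ for some $j$ form a subgroup of $P$. The map $\lambda\mapsto j$ is additive on this subgroup, so it extends to an element $h\in V$.

Assume that $(s,\zeta)$ is graded. Fix $h$ and a logarithm of $\zeta$. Put
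$$s'=s\cdot\exp(-h\log\zeta),\qquad \Phi'=\{\alpha;\ x_\alpha(s')^\ell=1\},\qquad \mathbf B=\mathbf B_{0,1}(\Phi',Q).$$
Let $\hat{\mathbf B}$ be the completion of $\mathbf B$ at the image of $h$ in $\mathfrak t/W(\Phi')$.

**Proposition.** *We have $\hat{\mathbf H}/(q-\zeta)\simeq\operatorname{Mat}_N(\hat{\mathbf B})$ with $N=\ell^r[\underline W:W(\Phi')]$.*

*Proof:* Let $W'$ be the stabilizer of $s'$ in $W$, and put $\Sigma'=\{a;\ x_a(s')=1\}$. Apply Lemma 2.2 to $s'$. After a change of origin and a dilation, $(W',\Sigma')$ is the pair $(W(\Phi')\ltimes Q,\ \Phi'+\mathbb Z)$ which defines $\mathbf B$. Let $A'\subset V$ be its fundamental alcove. Note that $[W:W']=N$.

The linear parts of the elements of $W_s$ lie in $W(\Phi_0)$, so they fix $h$. Therefore $W_s$ is the stabilizer of $h$ for the linear action of $W'$. Since $x_a(s)=x_a(s')\exp(\bar a(h)\log\zeta)$, we also have
$$\Sigma_j=\{a\in\Sigma';\ \bar a(h)=j\}\qquad(j=0,1).$$
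Use coordinates centered at $h$. Then the functions $c'_a$, $a\in\Sigma'$, satisfy (3.4.1) with $\phi=0$, and $s_a$ fixes $h$ exactly when $a\in\Sigma_0$.

So the proof of Proposition 3.4 applies to $\hat{\mathbf B}$. The only additional generators come from the stabilizer of $A'$, and they give the morphism $1$ between objects with the same alcove. We obtain
$$\hat{\mathbf B}\simeq\bigoplus_{w,w'}\hat{\mathcal C}(C'_w,C'_{w'})_0/(\phi).$$
Here $w,w'$ run over representatives of $W'/W_s$, and $C'_w$ is the chamber containing $w^{-1}A'\times\{0\}$.

Choose representatives $u_1,\dots,u_N$ of $W/W'$ with $u_j^{-1}A_1\subset A'$. The products $u_jw$ represent $W/W_s$, and $C_{u_jw}=C'_w$. Now compare with Proposition 3.4. ∎

**4.2. Corollary.** *Assume that $(s,\zeta)$ is graded.*

*(i) Every central reduction of $\mathbf H_\zeta$ over $s$ is of CM type $\ell^r|\underline W|$.*

*(ii) The simple $\mathbf H_\zeta$-modules with weights in $Ws$ correspond bijectively to the following pairs $(u,L)$. The point $u$ runs over representatives of $\operatorname{Hom}(Q,\mathbb C^\times)/W(\Phi')$. The module $L$ is a simple $\mathbf A(W(\Phi')_u,\Phi'_u)$-module on which $\mathfrak t$ acts nilpotently, and on which the central subalgebra $\mathbb C[\mathfrak t]^{W(\Phi')}$ of $\mathbf B$ acts, through Lemma 2.4, by evaluation at $h$.*

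*Proof:* Combine Proposition 4.1 with Corollary 2.5 and Lemma 2.4. ∎

## 5. Deformation of central characters

Let $\omega$ be a central character of $\mathbf H$ over $(s,\zeta)$, viewed as a character of $Z_0$. We say that $\omega$ is *fixed* if it vanishes on $Z_nZ_{-n}$ for all $n\neq0$.

**5.1. Proposition.** *If $\omega$ is not fixed, then $\mathbf H_\omega$ is of CM type $\ell^r|\underline W|$.*

*Proof:* Choose $n\ne0$, $z\in Z_n$ and $z'\in Z_{-n}$ with $\omega(zz')\neq0$. For each chamber $C$, lift $z$ to an element $z_C\in\mathcal C_\hbar(C,C)$ of degree $n$. For $f\in\mathcal C(C,C')$ with a lift $\tilde f$, set
$$D(f)=z'\cdot\Bigl(\hbar^{-1}\bigl(z_{C'}\tilde f-\tilde fz_C\bigr)\bmod\hbar\Bigr).$$
This is well defined, because $z$ is central and $\mathcal C_\hbar$ has no $\hbar$-torsion. It is a derivation of degree zero. So it acts on $\mathbf C$ and preserves the center $Z_0$. Since $\sigma(\phi)=\phi-\ell\hbar$, we have $D(\phi)=-n\ell zz'$.

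Let $\eta$ be a formal variable. Then $\exp(\eta D)$ is an automorphism of
$$\mathbf C[[\eta]]=\mathbf C\otimes_{Z_0}Z_0[[\eta]].$$
Put $\gamma=\omega\circ\exp(\eta D):Z_0\to\mathbb C[[\eta]]$. The automorphism induces an isomorphism
$$\mathbf C\otimes_{Z_0,\gamma}\mathbb C[[\eta]]\simeq\mathbf C_\omega\otimes\mathbb C[[\eta]].$$
The map $\gamma$ takes the augmentation ideal of $S^{W_0}$ into $(\eta)$, so it extends to $Z_0\otimes_{S^{W_0}}\hat S^{W_0}$. By Proposition 3.4 we get a homomorphism $\gamma:Z(\mathbf H)\to\mathbb C((\eta))$ such that
$$\mathbf H\otimes_{Z(\mathbf H),\gamma}\mathbb C((\eta))\simeq\mathbf H_\omega\otimes\mathbb C((\eta)).\tag{5.1.1}$$
The series $\gamma(q)=\zeta e^{\gamma(\phi)}$ is not constant, because $\gamma(\phi)=-n\ell\,\omega(zz')\eta+\cdots$.

Let $k\subset\mathbb C$ be a countable algebraically closed field over which the finite dimensional algebra $\mathbf H_\omega$ has a form. Let $\mathbf H^k$ be the natural $k$-form of $\mathbf H$. Its center is a $k$-form of $Z(\mathbf H)$. The isomorphism (5.1.1) is defined over a countable field $k'\subset\mathbb C((\eta))$ containing $\gamma(Z(\mathbf H^k))$. Embed $k'$ in $\mathbb C$ over $k$. This turns $\gamma$ into a central character $\omega'$ of $\mathbf H$ such that $\mathbf H_{\omega'}\simeq\mathbf H_\omega$, and such that $\zeta'=\omega'(q)$ is transcendental over $k$.

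The map $k[q^{\pm1}]\to\mathbb C$, $q\mapsto\zeta'$, is flat. So $Z(\mathbf H)$ maps onto $Z(\mathbf H_{\zeta'})$, and $\mathbf H_{\omega'}$ is a central reduction of $\mathbf H_{\zeta'}$. Since $\zeta'$ is not a root of unity, Corollary 4.2(i) applies. ∎

**5.2. Proposition.** *If $\omega$ is fixed, then $\xi^d=1$ for some degree $d$ of $\underline W$.*

*Proof:* By hypothesis
$$\mathfrak n=\operatorname{Ker}\omega\oplus\bigoplus_{n\ne0}Z_n$$
is a graded maximal ideal of $Z$. Fix a chamber $C_*$. Let $M(C)$ be the degree zero part of $\mathcal C(C_*,C)/\mathfrak n\,\mathcal C(C_*,C)$.

The degree zero morphisms of $\hat{\mathcal C}/(\phi)$ act on the spaces $M(C)$. By Proposition 3.3 these spaces are finite dimensional. We have $M(C_*)\neq0$, because the trace makes $Z$ a direct summand of $\mathcal C(C_*,C_*)$.

*Claim 1. The chambers with $M(C)\ne0$ form finitely many $W_s$-orbits, and $\phi$ is bounded on each chamber.*

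The space $M(\sigma^nC)$ is the part of degree $-n$ of the finite dimensional space $\mathcal C(C_*,C)/\mathfrak n\,\mathcal C(C_*,C)$. So it vanishes for almost all $n$. This proves the first assertion.

The linear forms $\alpha\in\Phi_0$ and $\beta-\phi$, $\beta\in\Phi_1$, are bounded on each chamber. Suppose that $\phi$ is not in their span. Then they all vanish on some $\mu\in\Lambda$ with $\phi(\mu)\neq0$. The translation $\mu$ preserves every chamber and commutes with $W_0$. Hence it is a unit of $Z$ of nonzero degree. This is impossible because $\omega$ is fixed. Claim 1 is proved.

Consider the union of the closures of the chambers with $M(C)\neq0$. By Claim 1, the function $\phi$ attains its minimum on this union, at a point $e=(v_0,\phi_0)$. Let $\Psi_0\subset\Phi_0$ and $\Psi_1\subset\Phi_1$ be the roots of the walls through $e$. The chambers whose closure contains $e$ correspond to the open cones cut out in $\tilde V$ by the hyperplanes
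$$\alpha=0\quad(\alpha\in\Psi_0),\qquad \beta-\phi=0\quad(\beta\in\Psi_1).$$
We identify these chambers with the cones. By the choice of $e$:

(∗) $M$ is nonzero on some cone, and it vanishes on every cone which meets $\{\phi\le0\}$.

We now recover a cyclic grading from the point $e$. Let $G$ be the quotient of $\mathbb R\times\mathbb C^\times$ by the subgroup $\{(n,\tau^n);\ n\in\mathbb Z\}$. Define a homomorphism $\theta:P\to G$ and an element $\theta_1\in G$ by
$$\theta(\lambda)=(\lambda(v_0),x_\lambda(s)),\qquad\theta_1=(\phi_0,\zeta).$$
Then $\Psi_j=\{\alpha\in\Phi;\ \theta(\alpha)=\theta_1^j\}$ for $j=0,1$. The roots $\alpha$ such that $\theta(\alpha)$ is a power of $\theta_1$ form a root subsystem $\Psi$.

*Claim 2. The set $\Psi_1$ is not empty, and $\theta_1$ has finite order $m$. Moreover $\xi^m=1$, so $m\ge3$.*

Suppose that $\Psi_1$ is empty, or that $\theta_1$ has infinite order. As in 4.1, there is $h\in V$ on which $\Psi_0$ takes the value $0$ and $\Psi_1$ the value $1$. Then every cone is stable under translation by $\mathbb R(h,1)$, which contradicts (∗). Next, the map $(v,z)\mapsto z^\ell$ is a homomorphism $G\to\mathbb C^\times$ taking $\theta_1$ to $\xi$. This gives $\xi^m=1$. Claim 2 is proved.

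Put $c=-1/m$. Let $Y$ be the coroot lattice of $\Psi$ and $r'\geq 1$ its rank. Set
$$W''=W(\Psi)\ltimes Y,\qquad \mathbf B''=\mathbf B_{1,c}(\Psi,Y).$$

*Claim 3. The algebra $\mathbf B''$ has a nonzero module which is finitely generated and torsion over $\mathbb C[U]$.*

Choose $x\in Y\otimes\mathbb R$ such that $\alpha(x)\in jc+\mathbb Z$ whenever $\alpha\in\Psi$ and $\theta(\alpha)=\theta_1^j$. It is enough to impose this on the simple roots of $\Psi$. Taking linear parts gives bijections
$$\{a\in\Psi+\mathbb Z;\ a(x)=0\}\to\Psi_0,\qquad \{b\in\Psi+\mathbb Z;\ b(x)=c\}\to\Psi_1.$$
The stabilizer $W''_x$ is generated by the reflections in the first set. We identify it with the subgroup of $W_s$ generated by the reflections in the $0$-walls through $e$.

Consider the map $\iota:v\mapsto(v-x,-c)$ from $Y\otimes\mathbb R$ to $\tilde V$. It pulls back $\bar a$ to $a$ and $\bar b-\phi$ to $b$. So it takes each alcove $A$ of $\Psi$ into a cone $C(A)$. Since $-c>0$, every cone contained in $\{\phi>0\}$ is of this form.

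Use coordinates centered at $x$. The functions $c'_a$ of 2.3 then satisfy (3.4.1) with $\phi=0$, the two sets above replacing $\Sigma_0$ and $\Sigma_1$. Let $A''$ be the fundamental alcove of $\Psi$. For $f=\sum f_gg\in\mathbf B''$ and $w,w'\in W''$, define the component of $f$ from $w$ to $w'$ to be
$$w'^{-1}\Bigl(\sum_{gwx=w'x}f_g\,g\Bigr)w .$$
It is a degree zero morphism of $\hat{\mathcal C}/(\phi)$ from $C(w^{-1}A'')$ to $C(w'^{-1}A'')$. Indeed, this holds for the generators by the computation in 3.4, and components multiply as the entries of column-finite matrices. Hence $\mathbf B''$ acts on
$$N=\bigoplus_{w\in W''/W''_x}N_{wx},\qquad N_{wx}=M\bigl(C(w^{-1}A'')\bigr).$$
By (∗) we have $N\ne0$. The spaces $N_{wx}$ have bounded dimension, since there are finitely many cones.

Let $C$ be a cone with $M(C)\ne0$. It does not meet $\{\phi=0\}$. So the linear parts of the inequalities which define $\iota^{-1}(C)$ have no common strictly positive vector. By Gordan's alternative, a nontrivial combination of them with nonnegative coefficients is zero. Thus some root is bounded on $\iota^{-1}(C)$. It follows that only $O(n^{r'-1})$ elements $w\in W''$ of length at most $n$ satisfy $N_{wx}\neq0$.

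The element $y^\mu$ takes $N_{wx}$ into the sum of the spaces $N_{gwx}$ with $g$ of length $O(|\mu|)$. So for any $v\in N$, the vectors $y^\mu v$ with $|\mu|\le n$ span a space of dimension $O(n^{r'-1})$. The number of such $\mu$ grows like $n^{r'}$. Therefore $N$ is torsion over $\mathbb C[U]$.

A nonzero space $N_{wx}$ is finite dimensional and stable under the polynomials. The submodule it generates is $\mathbb C[U]\cdot\mathbb CW(\Psi)\cdot N_{wx}$, which is finitely generated over $\mathbb C[U]$. Claim 3 is proved.

By Lemma 2.6, the integer $m$ divides a degree $d$ of $\underline W$. Then $\xi^d=1$ by Claim 2. ∎

**5.3. Proof of Theorem 1.0.** The restriction of $\omega$ to $R^W$ is the evaluation at some point $(s,\zeta)$. By hypothesis $\xi^d\ne1$ for all degrees $d$. So $\omega$ is not fixed, by Proposition 5.2. Proposition 5.1 gives the required isomorphism. ∎

**Remark.** Proposition 5.1 uses only the condition $\zeta^{2\ell}\ne1$. For the other excluded values of $\zeta$, the conclusion of the theorem still holds at every central character which is not fixed.

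## 6. Examples

**6.1.** Let $\Phi$ be of type $A_1$. The hypothesis of the theorem is $\zeta^{2\ell}\ne1$, and there are three pairs $(\Gamma,\Psi)$. For $(1,\emptyset)$ and $(\underline W,\Phi)$, each family has one element and $\dim L(\chi)=|\Gamma|$. For $(\underline W,\emptyset)$ there is a single family, with two modules of dimension one. So a central character carries either one simple module of dimension $2\ell$, or two simple modules of dimension $\ell$.

**6.2.** Some condition on $\zeta$ is necessary in every type. Let $d$ be the Coxeter number, which is the largest degree. Let $\rho^\vee$ be the half sum of the positive coroots. Assume that $\ell>1$ and $\zeta^d=\tau$, so that $\zeta^{\ell d}=1$. Fix a square root of $\zeta$. The assignment
$$t_i\mapsto\zeta,\qquad x_\lambda\mapsto\zeta^{\langle\lambda,\rho^\vee\rangle}$$
takes every $x_{a_i}$ to $\zeta$, including $x_{a_0}$. Hence it defines an $\mathbf H_\zeta$-module of dimension one. This dimension is not divisible by $\ell^r$.

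## A. Appendix: the Fourier transform

Here we use the notation of [V]. The pair $(\tau,\zeta)$ is regular in the sense of [V, 2.14], so neither parameter is a root of unity. Put $a=(s,\zeta)$ and $\check a=(s^{-1},\zeta)$.

The simple module $\mathbf L_{a,\chi}=\bigoplus_i\mathbf L_{a,\chi,i}$ is formed by the multiplicity spaces of the perverse sheaf $IC_\chi$ in the complexes $L_{a,i}$. Two bijections $\Pi(a)^\vee\to\Pi(\check a)^\vee$ are defined in [V, 7.4]. The first, $\chi\mapsto\check\chi$, comes from the Iwahori–Matsumoto involution $\mathrm{IM}$. The second, $\chi\mapsto\bar\chi$, comes from the Fourier transform. It is conjectured there that they agree. We prove this by comparing weights, as Evens and Mirković did for affine Hecke algebras [EM].

**A.1. Lemma.** *If $\dim\mathbf L_{a,\chi,i}=\dim\mathbf L_{a,\chi',i}$ for all $i$, then $\chi=\chi'$.*

*Proof:* Let $\mathcal O$ and $\mathcal O'$ be the orbits which carry $\chi$ and $\chi'$. We may assume $\dim\mathcal O\le\dim\mathcal O'$. Fix $e\in\mathcal O$. Claims 3 and 4 in the proof of [V, Proposition 6.3] provide a parahoric subgroup $Q$, with Levi subgroup $L\ni s$ and $e\in\mathfrak l$, which has the following properties.

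- The orbit $Q^se$ is dense in $\mathfrak q^a$, and $G(s,e)\subset Q^s$.
- The sheaf $IC_\chi$ occurs in $L_{a,i}$ for some component $i$ which contains an Iwahori subalgebra of $\mathfrak q$.

Each component $j$ of the $s$-fixed locus in the flag variety of $L$ lies in a component $i(j)$. Let $K_j=\bigoplus_S\mathbf E_{S,j}\otimes S$ be the corresponding Springer complex on $\mathfrak l^a$. By [V, Lemma 7.2], $L_{a,i(j)}$ is induced from $K_j$. Let $n_{S,\chi}$ be the total multiplicity of the shifts of $IC_\chi$ in $\mathbf{Ind}\,S$. Then
$$\dim\mathbf L_{a,\chi,i(j)}=\sum_Sn_{S,\chi}\dim\mathbf E_{S,j}.$$

The $\mathbf E_{S,j}$ are the generalized weight spaces of distinct simple modules over the affine Hecke algebra of $L$, see [CG]. The derived group of $L$ is simply connected [V, 2.9]. So the formal characters of these modules are linearly independent [EM, Theorem 5.5]. For this step one may take $\zeta$ to be a prime power, by applying to $(s,\zeta)$ an automorphism of the abstract group $\mathbb C^\times$; this changes neither $L^s$ nor $\mathfrak l^a$. Hence $n_{S,\chi}=n_{S,\chi'}$ for all $S$.

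Choose $S$ with $n_{S,\chi}\neq0$. The complex $\mathbf{Ind}\,S$ is supported on $\overline{\mathcal O}$ and contains $IC_{\chi'}$, so $\mathcal O'=\mathcal O$. By the first property above, the map $G^s\times_{Q^s}\mathfrak q^a\to\overline{\mathcal O}$ is bijective over $\mathcal O$. So the stalk of $\mathbf{Ind}\,S$ at $e$ is the stalk of $S$ at $e$, up to a shift. The orbit $L^se$ is dense in $\mathfrak l^a$. Thus this stalk is irreducible under $L(s,e)$, hence under $G(s,e)$. It contains both $\chi$ and $\chi'$, so they are equal. ∎

**A.2. Theorem.** *We have $\bar\chi=\check\chi$ for all $\chi\in\Pi(a)^\vee$.*

*Proof:* Let $\mathfrak b_w$ belong to the component $i$. By [V, 4.8], $\mathbf L_{a,\chi,i}$ is the generalized weight space of weight $w^{-1}(s)$. Likewise $\mathbf L_{\check a,\bar\chi,i}$ is the generalized weight space of weight $w^{-1}(s)^{-1}$. The two spaces have the same dimension, because the Fourier transform takes $L_{a,i}$ to $L_{\check a,i}$ up to a shift [V, 7.3–7.4].

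Since $\mathrm{IM}$ inverts the weights, the modules $\mathrm{IM}^\bullet\mathbf L_{\check a,\bar\chi}$ and $\mathbf L_{a,\chi}$ have the same weight multiplicities. The first one is $\mathbf L_{a,\chi'}$, where $\chi'$ is defined by $\check\chi'=\bar\chi$. Lemma A.1 gives $\chi'=\chi$. ∎
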